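\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}

\title{Uniruledness of Weierstrass and Brill--Noether loci\\ of genus at most eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that for $2\le g\le 11$ every irreducible component of the moduli space of pointed curves of genus $g$ with a given Weierstrass semigroup is uniruled. In the same range every component of a universal Brill--Noether locus of special line bundles is uniruled, whatever the Brill--Noether number.

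Both results follow from a theorem on pointed Brill--Noether loci, proved with pencils on possibly singular limits of K3 surfaces. The bound $g\le 11$ is sharp for the Brill--Noether statement, and the statement on semigroups fails for all $g\ge 13$.
\end{abstract}

\section{Introduction and outline of the method}

Let $\M_{g,1}$ be the coarse moduli space of smooth pointed complex curves of genus $g\ge 2$. For a numerical semigroup $N$ with $g$ gaps, let $\M^N_{g,1}$ be the locus of pairs $(C,p)$ whose Weierstrass semigroup is $N$. Let $\W^r_{g,d}$ be the moduli space of pairs $(C,L)$ with $\deg L=d$ and $h^0(L)\ge r+1$, and let $\M^r_{g,d}$ be its image in $\M_g$.

The birational geometry of these spaces has mostly been studied one locus at a time. Pinkham (\cite{Pi}) described $\M^N_{g,1}$ through deformations of a monomial curve, and Nakano (\cite{Na}) used this description to prove rationality in many cases with $g\le 6$. Bullock (\cite{Bul}) showed that for $g\le 6$ all the $\M^N_{g,1}$ are irreducible, and that all but possibly two are stably rational. The uniruledness results of Barros (\cite{Ba}) and Bud (\cite{Bud}) on strata of canonical divisors cover the loci of subcanonical points for $g\le 9$. In large genus the non-hyperelliptic components of these loci are of general type (\cite{CCM}, \cite{BCM}).

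As for linear series, the spaces of covers of $\PP^1$ of degree at most $5$ are unirational (\cite{AC}), and the case $r=0$ was studied by Farkas and Verra (\cite{FV1}, \cite{FV2}). The table collects the results closest to ours.

\begin{center}
{\small
\begin{tabular}{|l|c|l|c|}
\hline
locus & genus & result & reference\\
\hline
$\M^N_{g,1}$, all but two $N$ & $g\le 6$ & stably rational & \cite{Bul}\\
subcanonical points & $g\le 9$ & uniruled & \cite{Ba}, \cite{Bud}\\
odd subcanonical points & $g\ge 13$ & general type & \cite{CCM}\\
$\W^0_{g,d}$ with $d<g$ & $g\le 11$ & uniruled & \cite{FV1}, \cite{FV2}\\
$\W^0_{g,g-1}$ & $g\ge 12$ & general type & \cite{FV2}\\
\hline
\end{tabular}}
\end{center}

We ask for which $g$ \emph{all} components of \emph{all} such loci are uniruled. There are $771$ numerical semigroups with $7\le g\le 11$, so one needs an argument which does not depend on a description of the components.

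It is convenient to treat points and line bundles together. The function $n\mapsto h^0(L(np))$ attached to a triple $(C,p,L)$ with $\deg L=g-1$ is recorded by a Young diagram $\lambda$ (Definition \ref{diagram}). We write $\W^\lambda_g$ for the moduli space of triples with diagram $\lambda$, and $|\lambda|$ for the number of boxes. Our main result is the following.

\begin{teo}\label{main}
Let $2\le g\le 11$ and $|\lambda|\ge 2$. Then every irreducible component of $\W^\lambda_g$ of positive dimension is uniruled.
\end{teo}

We do not know whether isolated points occur in this range (see Remark \ref{points}). They do not occur in the two cases that we started from.

\begin{teo}\label{weier}
Let $N$ be a numerical semigroup of genus $2\le g\le 11$. Then every irreducible component of $\M^N_{g,1}$ is uniruled.
\end{teo}

\begin{teo}\label{bn}
Let $2\le g\le 11$, $r\ge 0$ and $g-d+r\ge 1$. Then every irreducible component of $\W^r_{g,d}$, and every irreducible component of $\M^r_{g,d}$, is uniruled.
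\end{teo}

In Section \ref{large} we observe that Theorem \ref{main} and the first assertion of Theorem \ref{bn} fail for every $g\ge 12$. Theorem \ref{weier} fails for every $g\ge 13$, and we leave its validity for $g=12$ open.

The proof starts from the fact that $\lambda$ is determined by the linear spans of the subdivisors of a single canonical divisor $Z$. We realize $C$ as a hyperplane section of a surface and move it in the pencil with base scheme $Z$. All these spans then stay fixed.

Using the base points of a pencil as markings is a known device: see Logan (\cite{Lo}), Benzo (\cite{Be}) and, for canonical divisors on K3 surfaces, Barros (\cite{Ba}). The treatment of genus $10$ through singular sections of surfaces of genus $11$ is also known for general curves (\cite{FP}, \cite{FKPS}, \cite{Be}, \cite{Ba}).

Two difficulties arise because our curves can be very special. First, we have no smooth K3 surface through $C$ at our disposal. A dimension count in the Hilbert scheme provides a substitute for every non-hyperelliptic curve (Proposition \ref{extension}). Second, the pencil may be isotrivial. In that case $C$ is a cyclic cover of another curve. We show that at a very general point of a component this curve must be $\PP^1$, and then the component is unirational.

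\section{Background material}

All varieties are defined over $\CC$, and all loci carry their reduced structure. A property holds at a \emph{very general} point of an irreducible variety $X$ if it holds outside countably many proper closed subsets. To prove that $X$ is uniruled it is enough to find, through a very general point, a nonconstant map to $X$ from an open subset of $\PP^1$.

The following notion is taken from \cite{Pf1}.

\begin{defn}\label{diagram}
Let $(C,p)$ be a smooth pointed curve of genus $g\ge 2$ and let $L\in\Pic^{g-1}(C)$. The \emph{diagram} of $(C,p,L)$ is
\[
\lambda(C,p,L)=\bigl\{(i,j)\in\mathbb{Z}_{>0}^2 \;:\; h^0\bigl(L((i-j)p)\bigr)\ge i\bigr\}.
\]
We denote by $\W^\lambda_g$ the locus of triples with diagram $\lambda$, inside the $(4g-2)$-dimensional coarse moduli space of all triples.
\end{defn}

This is a finite Young diagram, in which $i$ numbers the rows and $j$ the columns. By Riemann--Roch the defining condition is equivalent to $h^1(L((i-j)p))\ge j$. Hence the diagram carries the same information as the function $n\mapsto h^0(L(np))$. Moreover, replacing $L$ by $K_C\otimes L^{-1}$ transposes the diagram.

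For $n\gg 0$, the condition $\lambda(C,p,L)\supseteq\lambda$ is a Schubert condition of codimension $|\lambda|$ on the subspace $H^0(L(np))$ of $H^0(L(np)/L(-np))$, with respect to the flag given by the order at $p$. It therefore defines a closed set, in which $\W^\lambda_g$ is open. Every component $X$ of $\W^\lambda_g$ thus satisfies
\begin{equation}\label{lower}
\dim X\ge 4g-2-|\lambda|.
\end{equation}

Suppose that $\lambda=\lambda(C,p,L)$ is not empty. Let $a$ be the length of its first row and $b$ that of its first column, and put $m=a+b-2$. By definition,
\[
h^0\bigl(L((1-a)p)\bigr)=h^1\bigl(L((b-1)p)\bigr)=1,\qquad h^0(L(-ap))=h^1(L(bp))=0.
\]
So there are unique effective divisors
\[
D\in|L((1-a)p)|,\qquad D'\in|K_C\otimes L^{-1}((1-b)p)|.
\]
They have degrees $g-a$ and $g-b$, and neither contains $p$. The divisor
\begin{equation}\label{Z}
Z=D+D'+mp
\end{equation}
is canonical, and
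\begin{equation}\label{ends}
h^0(\OO_C(D-p))=0,\qquad h^1\bigl(\OO_C(D+(m+1)p)\bigr)=0.
\end{equation}
We keep this notation throughout. Note that $m\ge 1$ if $|\lambda|\ge 2$, and that
\begin{equation}\label{hook}
|\lambda|\le ab\le (m+2)^2/4.
\end{equation}

We will use the following three results.

\begin{teo}[\cite{MM}, \cite{Mu}]\label{mukai}
If $3\le n\le 9$ or $n=11$, a general canonical curve of genus $n$ is a hyperplane section of a smooth K3 surface of degree $2n-2$ in $\PP^n$.
\end{teo}

\begin{teo}[Noether, Rosenlicht; see \cite{KM}]\label{noether}
Let $\Gamma$ be an integral non-hyperelliptic Gorenstein curve of arithmetic genus $n\ge 3$. Then $\omega_\Gamma$ embeds $\Gamma$ in $\PP^{n-1}$, and the ring $\bigoplus_k H^0(\omega_\Gamma^k)$ is generated in degree one.
\end{teo}

\begin{teo}[\cite{Pf2}]\label{ewt}
Let $\operatorname{ewt}(N)$ be the number of pairs $(s,\ell)$ such that $s$ is a minimal generator of $N$, $\ell$ is a gap of $N$, and $s<\ell$. Every component of $\M^N_{g,1}$ has dimension at least $3g-2-\operatorname{ewt}(N)$.
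\end{teo}

\section{Proof of the main theorem}

We first construct a surface (Proposition \ref{extension}) and then a pencil on it (Proposition \ref{pencil}). After that we study what happens if the pencil is isotrivial.

Let $C$ be a smooth non-hyperelliptic curve of genus $3\le g\le 11$. We attach to it a curve $\Gamma$ of arithmetic genus $n$, as follows.
\begin{itemize}
\item If $g\ne 10$, put $\Delta=0$, $\Gamma=C$ and $n=g$.
\item If $g=10$, choose any effective divisor $\Delta$ of degree $2$ on $C$, and put $n=11$. Let $\Gamma$ be the curve obtained by pinching $\Delta$ to a point $\xi$. This point is a node if $\Delta$ is reduced, and an ordinary cusp otherwise.
\end{itemize}
In both cases the normalization $\nu:C\to\Gamma$ satisfies $\nu^*\omega_\Gamma=K_C(\Delta)$, and $H^0(\omega_\Gamma)=H^0(K_C(\Delta))$. The curve $\Gamma$ is not hyperelliptic, and we embed it canonically in a hyperplane $H=\{x_0=0\}$ of $\PP^n$.

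\begin{prop}\label{extension}
There is an integral surface $S\subset\PP^n$, which is not a cone, such that $S\cap H=\Gamma$ as schemes.
\end{prop}

\begin{proof}
By Theorem \ref{mukai} there is an irreducible component $\mathcal K$ of the Hilbert scheme of $\PP^n$ whose general point is a smooth K3 surface meeting $H$ in a general canonical curve. Let $\mathcal K^\circ\subset\mathcal K$ be the open set of integral surfaces not contained in $H$. Since $x_0$ is a nonzero divisor on each of them, intersection with $H$ defines a morphism
\[
\rho:\mathcal K^\circ\longrightarrow\operatorname{Hilb}(H).
\]
The group of projectivities fixing $H$ pointwise has dimension $n+1$ and preserves the fibres of $\rho$. Its stabilizer at a smooth K3 surface is finite, because such a surface has no nonzero vector fields. So the general fibre of $\rho$ has dimension at least $n+1$. As $\mathcal K^\circ$ is irreducible, the same holds for every nonempty fibre.

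We claim that the fibre over $[\Gamma]$ is not empty. Fix a point $v\notin H$. By Theorem \ref{noether}, the cone with vertex $v$ over any integral Gorenstein canonical curve in $H$ has Hilbert polynomial
\[
1+n+\sum_{j=2}^k(2j-1)(n-1)=(n-1)k^2+2,
\]
and these cones vary flatly with the curve. This is also the Hilbert polynomial of the K3 surfaces in $\mathcal K$.

If $S_0$ is a general such surface, its flat limit under the dilations of $x_0$ which fix $v$ contains the cone over $S_0\cap H$. It therefore equals that cone (this is the sweeping out construction of \cite{Pi}). Thus $\mathcal K$ contains the cone over a general canonical curve. The curve $\Gamma$ is smoothable, so it is a flat limit of smooth canonical curves. Hence $\mathcal K$ contains the cone over $\Gamma$. This cone is integral, and the claim follows.

The fibre $\rho^{-1}([\Gamma])$ therefore has dimension at least $n+1$. A cone in this fibre has its vertex outside $H$ and is determined by that vertex. So the cones form a family of dimension at most $n$, and they cannot fill the fibre.
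\end{proof}

For smooth $\Gamma$ the next lemma is classical (see \cite{Ep}).

\begin{lem}\label{product}
The surface $S$ is not birational to $C\times\PP^1$.
\end{lem}

\begin{proof}
Suppose that it is, and let $k$ be the degree in $\PP^n$ of a general fibre of the projection $S\dashrightarrow C$. A general hyperplane section of $S$ is integral, has geometric genus at most $n\le g+1$, and maps to $C$ with degree $k$. The Hurwitz formula gives $k(2g-2)\le 2g$, so $k=1$.

The fibres are thus lines, and they define a morphism from $C$ to the Grassmannian. We obtain a rank two quotient $\mathcal E$ of $W\otimes\OO_C$, where $W=H^0(\OO_{\PP^n}(1))$. None of the lines lies in $S\cap H=\Gamma$. So $x_0$ is a nowhere vanishing section of $\mathcal E$, and gives an exact sequence
\begin{equation}\label{ext}
0\longrightarrow\OO_C\longrightarrow\mathcal E\longrightarrow M\longrightarrow 0.
\end{equation}

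The quotient $M$ corresponds to the map $C\to\Gamma$ sending a line to its intersection with $H$. This map is surjective, hence birational by the Hurwitz formula. After composing with an automorphism of $C$ we may assume that it is $\nu$. Then $M=K_C(\Delta)$, and $W\to H^0(M)$ is surjective. The coboundary $H^0(M)\to H^1(\OO_C)$ therefore vanishes. By Serre duality, the class of (\ref{ext}) in $H^0(K_C\otimes M)^\vee$ annihilates the image of
\[
H^0(K_C)\otimes H^0(K_C(\Delta))\longrightarrow H^0(K_C^2(\Delta)).
\]

This map is surjective. Indeed, its image contains $H^0(K_C^2)$ by Noether's theorem. Its image also surjects onto $H^0(K_C^2(\Delta)|_\Delta)$, because $K_C$ is very ample and some section of $K_C(\Delta)$ vanishes at no point of $\Delta$.

So (\ref{ext}) splits. The resulting surjection $W\otimes\OO_C\to\mathcal E\to\OO_C$ defines a point of $\PP^n$ lying on all the lines. Then $S$ is a cone, a contradiction.
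\end{proof}

\begin{lem}\label{spans}
Let $\{C_t\}$ be a smooth one-parameter family of projective curves of genus $g$ in a variety $Y$, all containing a fixed finite subscheme $B\subset C_0$. Let $\mathcal H$ be a line bundle on $Y$ with $\mathcal H|_{C_0}\cong K_{C_0}$. Suppose that a finite-dimensional space $V\subset H^0(\mathcal H)$ surjects onto $H^0(K_{C_0})$. Then for $t$ in a Zariski neighbourhood of $0$ one has $\mathcal H|_{C_t}\cong K_{C_t}$, and
\[
h^0(\OO_{C_t}(F))=h^0(\OO_{C_0}(F))\qquad\text{for every divisor } 0\le F\le B.
\]
\end{lem}

\begin{proof}
For $t$ near $0$ the bundle $\mathcal H|_{C_t}$ has degree $2g-2$, and the image of $V$ in its space of sections has dimension at least $g$. So it is the canonical bundle, and $V$ surjects onto $H^0(K_{C_t})$. Hence
\[
h^0(K_{C_t}(-F))=g-\operatorname{rk}\bigl(V\to H^0(\mathcal H|_F)\bigr).
\]
The right hand side does not depend on $t$, and we conclude by Riemann--Roch.
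\end{proof}

\begin{prop}\label{pencil}
Let $(C,p,L)$ be a triple with diagram $\lambda$. Assume that $C$ is non-hyperelliptic of genus $g\le 11$, that $|\lambda|\ge 2$ and that $a\ge b$. Then there are an integral projective surface $Y\supset C$, smooth along $C$, and a pencil $\{C_t\}_{t\in\PP^1}$ of Cartier divisors on $Y$ with $C_0=C$ and finite base scheme $B\ge D+p$, such that:
\begin{itemize}
\item[(i)] $Y$ is not birational to $C\times\PP^1$;
\item[(ii)] either $\mult_pB=m$, or $g=10$ and $\mult_pB\ge 14$;
\item[(iii)] for $t$ in a Zariski neighbourhood of $0$ the curve $C_t$ is smooth, and the triple $(C_t,p,L_t)$ with $L_t=\OO_{C_t}(D+(a-1)p)$ has diagram $\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Construction for $g\ne 10$.} Take $Y=S$. It is smooth along the smooth Cartier divisor $C$. Let $H'$ be a hyperplane cutting on $C$ the divisor $Z$ of (\ref{Z}). The pencil spanned by $H$ and $H'$ has base scheme $B=Z$. Put $\mathcal H=\OO_Y(1)$, and let $V$ be the space of linear forms.

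\emph{Construction for $g=10$.} If $\deg D'\ge 2$, choose $\Delta\le D'$. Otherwise $\deg D\le\deg D'\le 1$, so that $m\ge 16$, and we choose $\Delta=2p$. In both cases $\Delta\le Z$.

Let $Y$ be the blow-up of $S$ at $\xi$, with exceptional Cartier divisor $E$. The strict transform of $\Gamma$ is $C$. The maximal ideal $\mathfrak m$ of $\Gamma$ at $\xi$ satisfies
\[
\mathfrak m=\nu_*\OO_C(-\Delta),\qquad \mathfrak m^2=\nu_*\OO_C(-2\Delta),
\]
and in particular $E|_C=\Delta$. Put $\mathcal H=\OO_Y(H-E)$, and let $V$ be the space of linear forms vanishing at $\xi$. Then $\mathcal H|_C=K_C$, and $V$ surjects onto $H^0(K_C)$. Let $H'$ be a hyperplane which pulls back to $Z+\Delta$ on $C$. Since $Z\ge\Delta$, its local equation on $\Gamma$ lies in $\mathfrak m^2$.

Suppose that $S$ is smooth at $\xi$. Then $S$ and $\Gamma$ have the same Zariski tangent space at $\xi$, so both $H$ and $H'$ are tangent to $S$ there. They span a pencil in $|H-2E|$ which contains $C$ and has base scheme $B=Z-\Delta$.

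Suppose that $S$ is singular at $\xi$. Its Cartier divisor $\Gamma$ is reduced and locally planar. So $S$ is Cohen--Macaulay of embedding dimension three at $\xi$, and is given analytically by one equation $f(u,v,x_0)=0$. Both $f$ and $f(u,v,0)$ have multiplicity two. Hence, in the blow-up of $\CC^3$, the strict transform of the plane $x_0=0$ cuts $Y$ exactly in the strict transform of $\Gamma$. Thus $C$ is a Cartier divisor in $|H-E|$. The hyperplanes $H$ and $H'$ span a pencil in this system with base scheme $B=Z$.

In both cases $C$ is a smooth Cartier divisor, so $Y$ is smooth along $C$.

\emph{Verification.} Property (i) is Lemma \ref{product}, and (ii) is clear from the construction. The vanishings (\ref{ends}) persist on $C_t$ for $t$ near $0$. To prove (iii) it is therefore enough to show that
\begin{equation}\label{const}
h^0(\OO_{C_t}(D+jp))=h^0(\OO_C(D+jp))\qquad\text{for } 0\le j\le m.
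\end{equation}
If $D+mp\le B$, this follows from Lemma \ref{spans}.

The only remaining case is $g=10$, $m\ge 16$ and $B=Z-2p$. Here the lemma gives (\ref{const}) for $j\le m-2$. The subscheme $2p$ of $B$ lies on $E$ and on every $C_t$. Since $E\cdot C_t=2$, we get $E|_{C_t}=2p$. Therefore on $C_t$ we have
\[
K_{C_t}\sim(H-2E)|_{C_t}+E|_{C_t}\sim B+2p=D+D'+mp.
\]
For $j=m-1,m$ the divisor $D+jp$ is thus residual to $D'+(m-j)p\le B$. Now (\ref{const}) follows from the lemma and Riemann--Roch.
\end{proof}

\begin{lem}\label{iso}
In the situation of Proposition \ref{pencil}, suppose that the triples $(C_t,p,L_t)$ in \emph{(iii)} are all isomorphic. Then there is a cyclic group $G$ of automorphisms of $C$, of order $e\ge 2$, which fixes $p$ and the class of $L$, and such that either $C/G\cong\PP^1$ or $\mult_pB\le e$.
\end{lem}

\begin{proof}
Over a dense open subset of $\PP^1$, the isomorphisms from $(C,p,L)$ to $(C_t,p,L_t)$ form a torsor under the group of automorphisms of $C$ fixing $p$ and the class of $L$. This group is finite. It is cyclic because it acts faithfully on $T_pC$.

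A connected component of the torsor gives a Galois cover $T\to\PP^1$ of smooth projective curves, with cyclic group $G$. The surface $Y$ is birational to $(C\times T)/G$, compatibly with the maps to $\PP^1$. By (i) the order $e$ of $G$ is at least $2$. So $T\to\PP^1$ has at least two branch points.

Assume that $C/G$ has positive genus. The projection $\varphi:Y\dashrightarrow C/G$ is then regular at the smooth point $p$ of $Y$. Let $w$ be a local coordinate at $\varphi(p)$. On a general $C_t\cong C$ the map $\varphi$ is the quotient by $G$. So $w\circ\varphi$ vanishes on $C_t$ to order exactly $e$ at $p$.

Since $C_0$ is smooth, at most one member of the pencil is singular at $p$. We can therefore choose a branch point $t_0$ such that the divisor $C_{t_0}$ is smooth at $p$. Let $A$ be its component through $p$. A local parameter $\tau$ at $t_0\in\PP^1$ vanishes along $A$ to order one.

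We claim that $\varphi$ is constant on $A$. Otherwise the valuation $\operatorname{ord}_A$ is trivial on $\CC(C/G)$. An extension of it to $\CC(C\times T)$ is then trivial on $\CC(C)$, and so it is given by a divisor $C\times\{y\}$ with $y$ over $t_0$. The quotient map $C\times T\to(C\times T)/G$ is unramified at the general point of this divisor, because $G$ acts faithfully on $C$. Hence $\operatorname{ord}_A\tau$ is the ramification index of $T\to\PP^1$ at $y$. This index is greater than one, a contradiction.

It follows that $w\circ\varphi$ is divisible at $p$ by a local equation of $C_{t_0}$. Restricting to a general $C_t$ we obtain $e\ge(C_{t_0}\cdot C_t)_p=\mult_pB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a component of $\W^\lambda_g$. Replacing $L$ by $K_C\otimes L^{-1}$ if necessary, we may assume that $a\ge b$. Let $(C,p,L)$ be a very general point of $X$. It lies on no other component, so every irreducible family in $\W^\lambda_g$ through it is contained in $X$.

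\emph{Step 1: hyperelliptic curves.} Suppose that $C$ is given by $y^2=f$ in the total space of $\OO_{\PP^1}(g+1)$, where $f$ is a binary form of degree $2g+2$. The canonical divisor $Z$ is cut out by a binary form $q$ of degree $g-1$. For a form $u$ of degree $g+3$, consider the curves
\[
C_t:\quad y^2=f+tqu.
\]
They all contain the scheme $Z$. Apply Lemma \ref{spans}, with $V$ the space of forms of degree $g-1$. Together with (\ref{ends}), it shows that $(C_t,p,\OO_{C_t}(D+(a-1)p))$ has diagram $\lambda$ for $t$ near $0$.

The forms which define a curve isomorphic to $C$ make up a $GL_2$-orbit, of dimension at most $4$. The forms $f+qu$ fill an affine space of dimension $g+4$. So for general $u$ the family is not isotrivial, and $X$ is uniruled.

From now on $C$ is not hyperelliptic. Proposition \ref{pencil} gives a map from an open subset of $\PP^1$ to $X$ passing through $(C,p,L)$. If it is nonconstant, we are done. Otherwise let $G$ be the group of Lemma \ref{iso}. Let $h$ be the genus of $C/G$, and let $s$ be the number of branch points of $\pi:C\to C/G$. The divisor $D$ is $G$-invariant, since it is the only effective divisor in an invariant class.

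\emph{Step 2: if $h=0$, then $X$ is unirational.} The curve $C$ has an equation
\[
y^e=\prod_{i=1}^{s-1}(x-x_i)^{k_i},
\]
with $p$ the only point over $x_s=\infty$. Let $R_i$ be the reduced fibre over $x_i$. Every free orbit of $G$ is linearly equivalent to $ep$. Hence $L\cong\OO_C(\sum c_iR_i)$ for some integers $c_i$.

Now let the distinct points $x_1,\dots,x_{s-1}$ vary, keeping $e$, the $k_i$ and the $c_i$ fixed. For each integer $j$, the bundle $\pi_*(L(jp))$ is the sum of its $e$ eigenbundles. These are line bundles on $\PP^1$ whose degrees do not depend on the $x_i$. So all triples of this family have diagram $\lambda$.

Thus $(C,p,L)$ lies on one of countably many unirational subvarieties of $\W^\lambda_g$. Since it is very general in the component $X$, one of these subvarieties is dense in $X$. Hence $X$ is unirational, and it is uniruled if its dimension is positive.

\emph{Step 3: the case $h\ge 1$ does not occur.} The cover $\pi$ is totally ramified at $p$. As $G$ is abelian, the product of the local monodromies is trivial. So $s\ge 2$, and if $s=2$ then both branch points are totally ramified. The Hurwitz formula gives
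\[
2g-2\ge e(2h-2)+(e-1)+(s-1)\frac e2,
\]
that is,
\begin{equation}\label{hur}
4h+s-3\le\frac{4g-2}{e}.
\end{equation}
If $(h,s)\ne(1,2)$, this implies $e<g$. If $(h,s)=(1,2)$, the Hurwitz formula gives $e=g$. By Lemma \ref{iso} we get $\mult_pB\le e\le g$, which excludes the second alternative in Proposition \ref{pencil}(ii). Therefore $m\le e$, and (\ref{hook}) gives
\begin{equation}\label{small}
|\lambda|\le(e+2)^2/4.
\end{equation}

Pointed curves with such an action depend on $3h-3+s$ moduli. On each of them the invariant classes in $\Pic^{g-1}$ form a set of dimension at most $h$. Since our point is very general, $\dim X\le 4h+s-3$. Combining this with (\ref{lower}), (\ref{hur}) and (\ref{small}), we find
\[
(4g-2)\Bigl(1-\frac1e\Bigr)\le\frac{(e+2)^2}{4}.
\]

Suppose that $e<g$. Then $2\le e\le 10$ and $4g-2\ge 4e+2$, so that
\[
4e-2-\frac2e-\frac{(e+2)^2}{4}\le 0.
\]
The left hand side is a concave function of $e$, equal to $1$ at $e=2$ and to $9/5$ at $e=10$. This is a contradiction.

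Hence $e=g$ and $(h,s)=(1,2)$. The invariant divisor $D$ has degree less than $e$, so it is supported on the two fixed points. This leaves finitely many choices for $L$, and so $\dim X\le 2$. By (\ref{lower}) and (\ref{hook}),
\[
4g-4\le|\lambda|\le ab,\qquad a+b\le g+2.
\]
For $3\le g\le 11$ and $a\ge b$ the only possibilities are
\[
(g,a,b)=(10,6,6),\quad(11,7,6),\quad(11,8,5),
\]
and in each of them $a+b=g+2$.

Since $C$ is not hyperelliptic, Clifford's theorem shows that a box $(i,j)\in\lambda$ with $i,j\ge 2$ satisfies $2(i-1)<g-1+i-j$, that is, $i+j\le g$. So the boxes $(b,a)$, $(b-1,a)$ and $(b,a-1)$ are missing from $\lambda$. Thus $|\lambda|\le ab-3$, which is less than $4g-4$ in all three cases. This contradiction ends the proof.
\end{proof}

\begin{oss}\label{points}
The assumption $\dim X>0$ was used only at the end of Step 2. So an isolated point of $\W^\lambda_g$, with $g\le 11$, would be a cyclic cover of $\PP^1$ with three branch points. By (\ref{lower}) it would also have $|\lambda|\ge 4g-2$.
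\end{oss}

\section{Uniruledness of the loci $\M^N_{g,1}$, $\W^r_{g,d}$ and $\M^r_{g,d}$}

We show that each component of these loci has positive dimension and is covered, in a generically finite way, by a component of some $\W^\lambda_g$.

\begin{proof}[Proof of Theorem \ref{weier}]
For $(C,p)\in\M^N_{g,1}$, the diagram $\lambda$ of $(C,p,\OO_C((g-1)p))$ depends only on $N$ and determines $N$. Its first row has length $g\ge 2$. Conversely, any triple with diagram $\lambda$ has $\deg D=0$, and hence $L=\OO_C((g-1)p)$. So forgetting $L$ gives a bijective morphism $\W^\lambda_g\to\M^N_{g,1}$. By Theorem \ref{main} it remains to show that $\M^N_{g,1}$ has no isolated points.

Let $\mu$ be the smallest positive element of $N$. Exactly $g+1-\mu$ gaps are greater than $\mu$. The minimal generators have distinct residues modulo $\mu$, and a generator smaller than a gap $\ell$ cannot be congruent to $\ell$. Hence
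\[
\operatorname{ewt}(N)\le(\mu-1)(g+1-\mu)\le g^2/4.
\]
For $2\le g\le 11$ one has $g^2/4<3g-2$, and we conclude by Theorem \ref{ewt}.
\end{proof}

\begin{lem}\label{complete}
Fix a curve $C$ of genus $g\ge 2$ and a nonempty diagram $\lambda$. The set of pairs $(p,L)\in C\times\Pic^{g-1}(C)$ with diagram $\lambda$ contains no complete curve.
\end{lem}

\begin{proof}
Let $T$ be a smooth connected projective curve mapping to this set. Let $P\subset C\times T$ be the graph of the induced map $T\to C$, and let $k\ge 0$ be the degree of that map. The divisors $D$ and $D'$ sweep out divisors $\mathcal D$ and $\mathcal D'$ on $C\times T$, which are disjoint from $P$. Numerically,
\[
\mathcal D+\mathcal D'+mP\equiv\mathrm{pr}_C^*K_C+cF,
\]
where $F$ is a fibre over $T$ and $c\ge 0$ is the degree of the map $T\to|K_C|$ defined by (\ref{Z}). Intersecting with $P$ gives
\[
-m(2g-2)k=(2g-2)k+c,
\]
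so $k=c=0$. Thus $p$ and $Z$ are constant on $T$, and so are $D$ and $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bn}]
Let $(C,M)\in\W^r_{g,d}$, and put $i=h^0(M)$ and $j=h^1(M)$. Then $i,j\ge 1$ and $d=g-1+i-j$. Clifford's theorem gives $i+j\le g+1$.

For $p\in C$, the diagram of $(C,p,M((j-i)p))$ contains the rectangle with $i$ rows and $j$ columns. It equals this rectangle exactly when
\[
h^0(M(-ip))=h^0(K_C\otimes M^{-1}(-jp))=0.
\]
One of the bundles $M$ and $K_C\otimes M^{-1}$ has positive degree. So by the Pl\"ucker formula this condition fails on a finite nonempty set of points $p$.

Let $\Lambda$ be the finite set of diagrams obtained at such points, as $(C,M)$ varies. Each of them has at least two boxes. For $\lambda\in\Lambda$ we have a morphism with finite fibres
\[
\W^\lambda_g\longrightarrow\W^r_{g,d},\qquad(C,p,L)\longmapsto\bigl(C,L((d-g+1)p)\bigr),
\]
and the images of these morphisms cover $\W^r_{g,d}$.

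Let $X$ be a component of $\W^r_{g,d}$, and let $i,j$ be the values at its general point. The usual determinantal bound (\cite{ACGH}, Chapter IV) gives
\[
\dim X\ge 4g-3-ij\ge 4g-3-(g+1)^2/4>0.
\]
Some component of some $\W^\lambda_g$ with $\lambda\in\Lambda$ dominates $X$ with finite fibres. It is uniruled by Theorem \ref{main}, and hence so is $X$.

Now let $X'$ be a component of $\M^r_{g,d}$, and choose a component $X$ dominating it. At a general point of $X$ the Petri map $H^0(M)\otimes H^0(K_C\otimes M^{-1})\to H^0(K_C)$ has rank at least $i+j-1$. So the general fibre of $X\to X'$ has dimension at most $g+1-i-j$. Therefore
\[
\dim X'\ge 3g-3-(i-1)(j-1)\ge 3g-3-(g-1)^2/4>0.
\]

For each $[C]\in X'$ choose a diagram $\lambda$ which is maximal, under inclusion, among those of the triples $(C,p,M((g-1-d)p))$ with $p\in C$ and $(C,M)\in\W^r_{g,d}$. Then $\lambda\in\Lambda$. By maximality the pairs with diagram $\lambda$ form a closed subset of $C\times\Pic^{g-1}(C)$, and this subset is finite by Lemma \ref{complete}.

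As $\Lambda$ is finite, some component of some $\W^\lambda_g$ with $\lambda\in\Lambda$ has finite nonempty fibres over a dense subset of $X'$. Its image is irreducible and lies in $\M^r_{g,d}$, so it is a dense subset of $X'$. Again Theorem \ref{main} shows that $X'$ is uniruled.
\end{proof}

\section{Loci of genus $g\ge 12$}\label{large}

The restriction on the genus is not an artefact of the method. Farkas and Verra proved that the universal theta divisor $\W^0_{g,g-1}$ is of general type for $g\ge 12$ (\cite{FV2}). Chen, Costantini and M\"oller proved that the odd non-hyperelliptic component of the locus
\[
\{(C,p)\in\M_{g,1}\;:\;(2g-2)p\sim K_C\}
\]
is of general type for $g\ge 13$ (\cite{CCM}). Together with our theorems, these results give the following.

\begin{teo}
For $g\ge 2$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $g\le 11$;
\item[(ii)] for every $\lambda$ with $|\lambda|\ge 2$, all components of $\W^\lambda_g$ of positive dimension are uniruled;
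\item[(iii)] for every $r\ge 0$ and $d\le g+r-1$, all components of $\W^r_{g,d}$ are uniruled.
\end{itemize}
Moreover, for every $g\ge 13$ some $\M^N_{g,1}$ has a component of general type.
\end{teo}

\begin{proof}
Theorems \ref{main} and \ref{bn} show that (i) implies (ii) and (iii). If $g\ge 12$, then (iii) fails for $\W^0_{g,g-1}$.

Let $\lambda$ consist of one row of length two. If $L$ is a general point of the theta divisor of $C$, and $p$ is a point of the unique divisor in $|L|$, then $(C,p,L)$ has diagram $\lambda$. So $\W^\lambda_g$ dominates $\W^0_{g,g-1}$, with finite fibres. It therefore has a component of general type for $g\ge 12$, and (ii) fails.

Finally, let $N$ be the Weierstrass semigroup at a general point of the odd component above. Since $2g-1$ is a gap of $N$, all points of $\M^N_{g,1}$ are subcanonical. Hence a dense open subset of the odd component is a component of $\M^N_{g,1}$.
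\end{proof}

\begin{oss}
The assumption $|\lambda|\ge 2$ cannot be removed either. If $\lambda$ has one box, then $\W^\lambda_g$ is generically finite and dominant over the universal Picard variety of degree $g$, through $(C,p,L)\mapsto(C,L(p))$. By \cite{FV1} that variety has Kodaira dimension $0$ for $g=10$ and $19$ for $g=11$.
\end{oss}

\end{document}
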